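\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{times}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bP}{\bar P}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Self-sustained oscillations of the prisoner's dilemma game with
volunteering in Newman-Watts small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The voluntary prisoner's dilemma game of Wu, Xu, Chen, and Wang is treated
rigorously on quenched Newman-Watts networks. \emph{Cooperators},
\emph{defectors}, and \emph{loners} are shown to coexist for every density of
shortcuts and every temptation. When the mean degree $k$ is large but
independent of the population size $N$, and the temptation exceeds the reward
by an amount of order $k^{-2}$, the densities follow an explicit nonlinear
oscillator with period of order $k$. We derive the equation for its amplitude
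and the threshold of instability. In an explicit range of payoffs,
macroscopic oscillations sustain themselves for at least $e^{\sqrt N}$
rounds. If the punishment equals the sucker's payoff they are damped instead,
and the final densities are found in closed form.
\end{abstract}

\maketitle

The prisoner's dilemma game (PDG) has served for decades as the basic model of
cooperation among selfish individuals \cite{Axelrod}. Its outcome depends
strongly on who meets whom. Following the lattice model of Nowak and May
\cite{NowakMay}, spatial versions have been studied on regular, random, and
small-world networks \cite{SzaboFath}.

If participation is voluntary \cite{Hauert}, \emph{cooperators} ($C$) and
\emph{defectors} ($D$) are joined by \emph{loners} ($L$), who secure a fixed
income $\sigma$ for themselves and their partners. The row player receives
\begin{equation}
\begin{array}{cccc}
 &{\bf C}&{\bf D}&{\bf L}\\
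{\bf C}&r&s&\sigma\\
{\bf D}&t&p&\sigma\\
{\bf L}&\sigma&\sigma&\sigma .
\end{array}
\label{matrix}
\end{equation}
Szab\'o and coworkers discovered that the resulting cyclic dominance produces
global oscillations on random regular and small-world networks
\cite{SzaboHauert,SzaboVukov}. Wu \emph{et al.} \cite{Wu} simulated a version
with proportional imitation and local mutation on Newman-Watts (NW) networks.
They reported coexistence of the three strategies, dominance of \emph{loners}
for high temptation or many shortcuts, and strong oscillations for very low
temptation and many shortcuts.

The evidence for such oscillations comes from simulations and pair
approximations \cite{SzaboFath,Review}. Analytical work on games in networks
has concentrated on weak selection \cite{Ohtsuki,Jeong}. It includes proofs of
coexistence on lattices \cite{CDP}, and of convergence to a replicator
equation on random regular graphs when selection vanishes with growing
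population size \cite{Chen}. Periodic behavior has been proved for mean-field
systems \cite{Lucon} and for specially constructed lattice dynamics
\cite{Jahnel}. We know of no proof that an imitation game on a fixed sparse
network keeps oscillating when the population grows and all other parameters
are held fixed.

Here we give such a proof for the rules of Ref.~\cite{Wu}, and determine the
period, the amplitude, and the threshold. The network \cite{NW} is a periodic
square lattice of $N$ agents in which every other pair is joined independently
with probability $8Q/N$. The mean degree is $k=4+8Q$, as in Ref.~\cite{Wu},
and this form of the construction makes sense for all $Q\ge0$. Agent $i$ has
degree $d_i$ and earns the average $g_i$ of its payoffs against its neighbors.
Its community $\Omega_i$ consists of itself and its neighbors. We take $r=1$,
$s=0$, and $0\le p<\sigma<1<t$.

All agents update in parallel. Ordinarily, $i$ copies $j\in\Omega_i$ with
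probability
\begin{equation}
\gamma_{ij}=\frac{g_j}{\sum_{l\in\Omega_i}g_l}.\label{rule}
\end{equation}
The exception is the case of \emph{local commons}, when all members of
$\Omega_i$ have the same strategy and payoff. Then $i$ chooses $C$, $D$, $L$
with probabilities proportional to $(r,t,\sigma)$ if it is a
\emph{cooperator}, to $(s,p,\sigma)$ if it is a \emph{defector}, and to
$(1,1,1)$ if it is a \emph{loner}. The denominator in Eq.~(\ref{rule}) can
vanish only in \emph{local commons}.

The oscillations occur on the scale
\begin{equation}
t=1+\frac{\tau}{k^2},\qquad p=\frac{\nu}{k^2},\qquad
\kappa\equiv\sigma\tau+(1-\sigma)\nu ,\label{scale}
\end{equation}
with $\tau>0$ and $\nu\ge0$. We describe the densities
$\rho=(\rho_C,\rho_D,\rho_L)$ by
\begin{equation}
z=\rho_L,\quad u=1-z,\quad f=\rho_C/u,\quad\delta=f-\sigma,\quad
\theta=\ln(u/z),\quad m=k\delta .
\end{equation}
Let $n$ count the rounds, and let a dot denote the derivative with respect to
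$n/k$. Consider the oscillator
\begin{equation}
\dot\theta=\frac{um}{\sigma},\qquad\dot m=(1-\sigma)\Lambda,\qquad
\Lambda\equiv2z-\kappa u .\label{osc}
\end{equation}
It conserves the energy
\begin{equation}
H=\frac{m^2}{2\sigma(1-\sigma)}+\kappa\theta+2e^{-\theta}
-\kappa\Big(1+\ln\frac2\kappa\Big),
\end{equation}
whose minimum $H=0$ lies at
\begin{equation}
\rho_C^*=\frac{2\sigma}{2+\kappa},\qquad
\rho_D^*=\frac{2(1-\sigma)}{2+\kappa},\qquad
\rho_L^*=\frac{\kappa}{2+\kappa}.\label{fixed}
\end{equation}
Each level $H=E>0$ is a closed orbit, with some period $T(E)$. On the slower
time scale $S=n/k^2$ we define the amplitude equation
\begin{equation}
\frac{dE}{dS}=\frac{M(E)}{T(E)},\qquad
M(E)=\frac1{2\sigma}\iint_{H\le E}
\big[(8-\kappa)z^2+2\nu-\kappa\big]\,d\theta\,dm .\label{amp}
\end{equation}

The results are as follows. Each statement about the game holds with
probability tending to one as $N\to\infty$ at fixed $k$.

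(I) \emph{Coexistence.} For every $Q\ge0$ and all admissible $t,p,\sigma$
there is a $c>0$ such that, from any initial configuration, all three
densities exceed $c$ for $10\le n\le e^{\sqrt N}$.

(II) \emph{Equations of motion.} Fix $\sigma,\tau,\nu$, a point
$(\theta_0,m_0)$, a tolerance $\epsilon>0$, and a number $S_0>0$. Let $k$ be
sufficiently large, and draw the initial strategies independently with the
densities given by $(\theta_0,m_0)$. Let $E(S)$ solve Eq.~(\ref{amp}) with
$E(0)=H(\theta_0,m_0)$. Then for $n\le S_0k^2$:
(a) during any $S_0k$ consecutive rounds, $(\theta,m)$ stays within $\epsilon$
of a solution of Eq.~(\ref{osc});
(b) $|H-E(n/k^2)|\le\epsilon$.
If $E(S)$ converges to an asymptotically stable rest point, then (a) and (b)
hold for all $n\le e^{\sqrt N}$.

(III) \emph{Sustained and damped phases.} In the setting of (II), suppose that
\begin{equation}
\nu_c\equiv\frac{\kappa(\kappa^2-2\kappa+2)}{(2+\kappa)^2}<\nu<\frac\kappa2 .
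\label{window}
\end{equation}
This interval is nonempty for every $\kappa<8$. Then Eq.~(\ref{amp}) has an
asymptotically stable rest point $E_\infty>0$. Moreover, for every $E(0)>0$
and all $n\le e^{\sqrt N}$, statement (a) holds and $H$ stays between two
positive constants independent of $k$ and $N$. The densities thus keep
oscillating with an amplitude of order one. If instead $\nu=0$, or if
$2\le\kappa\le8$ and $\nu<\nu_c$, every solution of Eq.~(\ref{amp}) tends to
zero. After $O(k^2)$ rounds the densities then remain within $\epsilon$ of
Eq.~(\ref{fixed}) up to time $e^{\sqrt N}$.

For example, $\sigma=0.3$, $t=1+5.5/k^2$, and $p=0.5/k^2$ give $\kappa=2$ and
$\nu_c=1/4$, which is in the sustained phase.

We now prove these statements. By a \emph{run} we mean the process over a
bounded number of rounds, started from independent (possibly deterministic)
states. A run is a function of independent random variables, one per agent and
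round. With probability tending to one all degrees are below $\ln N$, so the
number of agents affected by each variable is at most a power of $\ln N$. The
bounded differences inequality \cite{McDiarmid} then gives
\emph{self-averaging}: the spatial average of a bounded local quantity lies
within $N^{-1/5}$ of its expectation, except with probability
$e^{-2\sqrt N}$.

For (I), fix an agent $o$ and any configuration. We first show that within
three rounds a \emph{loner} can be present within distance five of $o$. If the
ball of radius two around $o$ contains only \emph{cooperators}, then $o$ is in
\emph{local commons} and can become $L$. Otherwise the ball contains a
\emph{loner}, and we are done, or a \emph{defector} $j$. Consider an agent
whose community contains $D$ but not $L$. If the community also contains $C$,
it contains a \emph{defector} adjacent to a \emph{cooperator}, who has positive
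payoff and can be copied. If not, the agent either stays $D$ or is in
\emph{local commons} and can become $L$. So, unless a \emph{loner} appears
within distance three of $j$, the ball of radius two around $j$ can be filled
with $D$ in two rounds. In the third round $j$ can become $L$.

Any agent with a \emph{loner} in its community can be $L$ in the next round.
Hence $\Omega_o$ can consist of \emph{loners} at round nine, and then $o$
takes each strategy with probability $1/3$. The probability of this sequence
is bounded below in terms of the payoffs and the largest degree within
distance seven of $o$. That degree is bounded independently of $N$ for at
least half of the agents. Each expected density is therefore at least some
$2c>0$, whatever the configuration ten rounds earlier. Self-averaging and a
union bound over $n$ give (I).

The proof of (II) has five steps. Put $\lambda=k^{-0.49}$. Constants do not
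depend on $k$ or $N$, and $N$ is large depending on $k$. Errors smaller than
every power of $1/k$ are called negligible and are omitted. The sign $\simeq$
means equality up to $O(\lambda^5)$, which is $o(k^{-2})$.

(i) \emph{Mixing.} Let $P$ average a field over the neighbors of a site, and
let $\bP$ average it over the community. Then $P-\bP=(d+1)^{-1}(P-1)$ and
$P_{ij}\le\frac54\bP_{ij}$. The weights $\pi_i\propto d_i+1$ are stationary for
$\bP$. Write $\langle a\rangle=\sum_i\pi_ia_i$,
$\av a=\mathbb E\langle a\rangle$, and $\|a\|_h=\av{|a|^h}^{1/h}$, where
$\mathbb E$ is the expectation over a run on the given network. ``Mean'' refers
to $\av{\cdot}$ and ``norm'' to $h=2$.

Call a site typical if, within distance four of it, all degrees lie in
$k(1\pm\lambda)$ and no cycle uses a shortcut. By the Chernoff bound and the
rarity of short cycles, the other sites have negligible weight. We use the
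following theorem \cite{FeigeOfek,LLV}. In an Erd\H{o}s-R\'enyi graph of mean
degree $d$, delete the edges at sites of degree above $2d$. With probability
tending to one, the resulting adjacency matrix differs from the original
expected one by $O(\sqrt d)$ in operator norm.

The lattice changes this norm by $O(1)$. Hence the matrix
$P_{ij}-k/(Nd_i)$, restricted to typical sites, has norm $O(k^{-1/2})$ on
$\ell^2$ and $O(1)$ on $\ell^\infty$. On bounded fields with
$\langle a\rangle=0$ it agrees with $P$ up to $O(\lambda\langle|a|\rangle)$,
because $N\pi_i=1+O(\lambda)$ at typical sites. Riesz-Thorin interpolation
gives, for bounded fields and fixed $h\ge2$,
\begin{equation}
\|Pa-\langle a\rangle\|_h+\|\bP a-\langle a\rangle\|_h
\le C\lambda^{2/h}\|a\|_h .\label{gap}
\end{equation}
By self-averaging, $\langle a\rangle$ may be replaced here by $\av a$.

At a typical site we also have
\begin{equation}
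\sum_jK_{ij}K'_{ij}=2k^{-2}[1+O(\lambda)]\label{walk}
\end{equation}
in two cases. The first is $K=\bP$ and $K'\in\{P\bP,\bP P,P\bP P\}$. There the
walk $K'$ ends in $\Omega_i$ with probability $2/k$ to leading order. The
second is $K,K'\in\{P\bP,\bP P,\bP^2\}$. There the site $j=i$ contributes
$k^{-2}$, and so do the sites at distance two taken together.

(ii) \emph{Local fluctuations.} Let $x_i(n)$ be the indicator vector of the
strategy of $i$. In steps (ii)--(iv), $\rho(n)=\av{x(n)}$, and $\rho(0)$ lies
in a fixed compact part of the open simplex. Split
\[
\tilde x\equiv x-\rho=x^\circ+\hat x ,
\]
where $\hat x$ is the conditional expectation of $\tilde x$ given the previous
round. Given the past, the noises $x^\circ_i$ are independent and centered.

Let $J$ be the matrix (\ref{matrix}). Rule (\ref{rule}) selects strategy $X$
with probability proportional to
\[
\sum_{X'}J_{XX'}\big[\rho_X\rho_{X'}+\rho_{X'}\bP\tilde x^X
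+\rho_X\bP P\tilde x^{X'}+\bP(\tilde x^XP\tilde x^{X'})\big].
\]
Collect the fields $\bP\tilde x$, $\bP P\tilde x$, and
$\bP(\tilde xP\tilde x)$ in a vector $Y$. Taylor's theorem gives
\begin{equation}
\mathbb E[x(n+1)\,|\,x(n)]=F(\rho)+\mathcal T_\rho(Y,k^{-2})
+O(|Y|^9+k^{-4}).\label{taylor}
\end{equation}
Here $\mathcal T_\rho$ is a polynomial without constant term, with coefficients
smooth in $\rho$. \emph{Local commons} and small denominators occur only when
$|Y|$ exceeds a positive constant, so the remainder covers them. The map $F$ is
\[
f\mapsto f,\qquad u\mapsto uG/w,\qquad
G=\sigma+\delta u,\qquad w=\sigma+\delta u^2 .
\]
It sends $\theta$ to $\theta+\ln(G/\sigma)$, whose $\theta$ derivative is
$[\sigma+\delta u(2-u)]/G>0$. So $F$ is a diffeomorphism of the open simplex.

Equation (\ref{gap}) gives $\|Y\|_2=O(\lambda)$. Hence
$\rho(n+1)=F(\rho(n))+O(\lambda)$, and a run stays in a compact set. By
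Hoeffding's inequality, $\|Px^\circ\|_h=O(k^{-1/2})$. Therefore
\[
\|\hat x(n+1)\|_h\le C\|P\tilde x(n)\|_h+C/k
\le Ck^{-1/2}+C\lambda^{2/h}\|\hat x(n)\|_h .
\]
After $h$ rounds these norms are $O(k^{-1/2})$. Take $h=1000$ and apply
Markov's inequality. From then on $\hat x$, $P\tilde x$, and $Y$ are
\emph{small}, by which we mean $O(\lambda)$ outside a set of sites and outcomes
of weight $O(k^{-10})$. We work after this transient. For identically
distributed initial states $\hat x(0)=0$, and no transient is needed.

(iii) \emph{The drift to order $k^{-2}$.} Let $a,b,c$ be linear combinations of
the components of $\tilde x$. Let $\Cov$ and $\mathbb E_\rho$ refer to a single
agent drawn from $\rho$. Assign order one to the fields $\bP a$, and order two
to $\bP Pa$ and $\bP(aPb)$. Orders add in products.

A field of order $h=1,2$ has norm $O(\lambda^h)$, and replacing its arguments
by their noises changes it by $O(\lambda^{h+1})$ in norm. Indeed,
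Eq.~(\ref{gap}) bounds the norms of $P\hat a$ and $\bP\hat a$ by
$O(\lambda^2)$. The fields $Pa^\circ$ and $a^\circ Pb^\circ$ have mean zero and
norm $O(\lambda)$. The fields $P\hat a$, $aP\hat b$, and $\hat aPb^\circ$ have
mean $O(\lambda^3)$ and norm $O(\lambda^2)$. Applying $\bP$ and
Eq.~(\ref{gap}) proves the claim.

Since all the factors are small, the Cauchy-Schwarz inequality shows that
monomials of order at least five have mean $\simeq0$, and that in order four
only the noises matter. A product of noises has zero expectation unless each of
its sites occurs at least twice. We call such a coincidence a \emph{tie}. In
order four the ties have total weight $O(k^{-2})$. For two noises this is
Eq.~(\ref{walk}), and three or four noises need two coincidences. The
conditional moments of the noises differ from those under $\rho$ by small
fields. Thus, up to $O(\lambda^5)$, \emph{monomials of order four may be
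averaged as if the agents were independent with law $\rho$}.

In lower orders we need
\begin{equation}
\begin{aligned}
\av{\bP a\,\bP Pb}&\simeq2k^{-2}\Cov(a,b),&\qquad
\av{\bP a\,\bP(bPc)}&\simeq0,\\
\av{\bP a\,\bP b\,\bP c}&\simeq k^{-2}\mathbb E_\rho(abc),&
\av{Pa}&\simeq0 .
\end{aligned}\label{low}
\end{equation}
In the first three formulas, terms without noise are $O(\lambda^5)$ and terms
with a single noise vanish. The first formula then follows from
Eq.~(\ref{walk}). In the second, $b$ and $c$ sit at different sites and cannot
be tied. Tying $a$ to $b$ gives $O(1/k)$ times a field of norm $O(\lambda^3)$.
Tying $a$ to $c$ gives $O(k^{-2})$ times the small field $\hat b$. In the
third, tying only $a$ and $b$ gives $[\Cov(a,b)/k+O(\lambda^3)]\bP\hat c$, where
$\bP\hat c$ has mean zero and norm $O(\lambda^2)$. Only the triple tie remains.

For the fourth formula, use Eq.~(\ref{taylor}) one round earlier:
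\begin{equation}
\hat a=\bP a'+\big[\bP Pa''+\text{nonlinear monomials of order two}\big]
+O(\lambda^3).\label{back}
\end{equation}
Here $a',a''$ are linear in $\tilde x(n-1)$, the bracket and the remainder are
understood to be centered, and the remainder is measured in norm. Since
$\|\mathbb Ea'\|_2\le\|\hat a'\|_2=O(\lambda)$, the profile $e=\mathbb Ea$ has
norm $O(\lambda^2)$ and mean zero. Hence
$\av{Pa}=\langle(Pe-e)/(d+1)\rangle\simeq0$, because $\|Pe\|_2=O(\lambda^3)$ and
$1/(d+1)=1/k+O(\lambda^3)$ at typical sites.

Equation (\ref{back}) also gives the correlation between neighbors,
$\av{aPb}=\av{\hat aP\hat b}$. By Eq.~(\ref{gap}), parts of orders $h$ and $h'$
contribute $O(\lambda^{h+h'+1})$, so only $h+h'\le3$ matters. In these terms the
arguments can again be replaced by noises at a cost $O(\lambda^5)$. A nonlinear
monomial then requires a triple tie. This is impossible for
$\bP(\,\cdot\,P\,\cdot\,)$. For a product of two fields of order one it has
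weight $O(k^{-3})$, since adjacent communities share only two sites. By
Eq.~(\ref{walk}),
\begin{equation}
\av{aPb}\simeq2k^{-2}\big[\Cov(a',b')+\Cov(a',b'')+\Cov(a'',b')\big],
\label{pair}
\end{equation}
with covariances taken under $\rho(n-1)$.

We apply these rules to $v=x^C+x^D$ and $\psi=x^C-fv$. Under $\rho$, the
variable $\psi$ has mean zero given $v$, and variance $V=uf(1-f)$. Put
\[
\eta=P(\psi+\delta\tilde v),\quad\alpha=\bP\psi,\quad\beta=\bP\tilde v,\quad
A=\bP(\psi\eta),\quad B=\bP(v\eta),\quad\mu=\tau f+\nu(1-f).
\]
A \emph{cooperator} earns $G+\eta$. A \emph{defector} earns $k^{-2}u\mu$ more,
up to fluctuations of norm $O(k^{-2}\lambda)$, which can be dropped. The
polynomial in Eq.~(\ref{taylor}) for the next values of $\psi$ and $x^L$ is
therefore obtained by expanding
\begin{equation}
q^\psi=\frac{G\alpha+A-k^{-2}uV\mu}{w_1+\delta u\beta+B},\qquad
q^L=\frac{\sigma(z-\beta)}{w_1+\delta u\beta+B},\qquad
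w_1=w+k^{-2}u^2(1-f)\mu .\label{q}
\end{equation}
Let a subscript $-$ indicate the previous round, with coefficients evaluated at
$F^{-1}(\rho)$. Linearizing Eq.~(\ref{q}) gives, up to $O(\lambda)$ in the
coefficients,
\[
\psi'=(G\psi/w)_-,\qquad\psi''=0,\qquad v'\propto\tilde v_-,\qquad
v''=\big[\sigma uz(\psi+\delta\tilde v)/w^2\big]_- .
\]
Since $(VG/w)_-=V$, Eqs.~(\ref{pair}) and (\ref{low}) yield
\begin{equation}
\av A\simeq\frac{2V}{k^2}\Big(\frac Gw+\frac{\delta\sigma uz}{w^2}\Big)_-,
\qquad\av{\alpha B}\simeq\frac{2uV}{k^2}.\label{two}
\end{equation}

All other monomials in $q^\psi$ have mean $\simeq0$. First, $\av\alpha=0$, and
Eq.~(\ref{low}) disposes of $A\beta$ and $\alpha\beta^2$. For independent
agents, $\alpha\beta^3$ and $A\beta^2$ have mean zero. In $AB$ and
$\alpha\beta B$, the leading $\psi$ must be tied to the $\psi$ inside $B$, with
weight $O(k^{-2})$, and the remaining centered factor needs a further tie.
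Finally, the conditional covariance of $\psi$ and $v$ at one site is
$\hat\psi(z-\hat v)$, so
\[
\av{\alpha\beta}\simeq-k^{-1}\av{\hat\psi\hat v}+\av{\bP\hat\psi\,\bP\hat v}
\simeq k^{-2}\Cov(\psi',v')\simeq0 .
\]
The change of $f$ in one round is $\Delta f\simeq\av{q^\psi}/u(n+1)$.
Equation (\ref{two}) thus gives $\Delta f\simeq k^{-2}\Gamma(\rho)$, where
\begin{equation}
\Gamma=\frac{f(1-f)}{G}\Big[2\Big(\frac Gw+\frac{\delta\sigma uz}{w^2}\Big)_-
-\frac{2uG}{w}-u\mu\Big].\label{Gamma}
\end{equation}

We need the change of $\theta$ only for bounded $m$, that is, for
$\delta=O(1/k)$. The same rules give
\[
\av B\simeq\frac{2uzV}{\sigma k^2},\qquad
\av{B^2}\simeq\frac{(2u^2+uz)V}{k^2},\qquad
\delta u\av{\beta^2}\simeq\frac{mu^2z}{k^2},\qquad\av{\beta B}\simeq0 .
\]
Expanding $q^L$ we find
$z(n+1)\simeq\sigma z/w_1+zu^2[(1-\sigma)(3u-1)+m]/(\sigma k^2)$, or
\begin{equation}
\Delta\theta\simeq\frac{um}{\sigma k}+\frac1{k^2}\Big\{\frac u\sigma
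\big[(1-\sigma)(\kappa+1-3u)-m\big]-\frac{u^2m^2}{2\sigma^2}\Big\}.
\label{dtheta}
\end{equation}

(iv) \emph{Smoothness of the remainder.} The error $O(\lambda^5)$ in $\Delta f$
is still too large, because $m=k\delta$ must be followed for $k^2$ rounds. We
now show that there is a fixed $n_0$ such that, at round $n=n_0$ of any run,
\begin{equation}
\Delta f=k^{-2}\Gamma(\rho)+\mathcal R(\rho)+O(k^{-4}),\qquad
\|\mathcal R\|_{C^2}=O(\lambda^5)\label{smooth}
\end{equation}
on compact sets. The function $\mathcal R$ depends on the network but not on
the initial state. The method is to trace correlations backward in time, as in
the duality used for perturbations of the voter model \cite{CDP}.

A \emph{term at time $l$} is an expression
\[
\Phi\big(\rho(l),\dots,\rho(n)\big)\sum_{j_1,\dots,j_h}K(j_1,\dots,j_h)\,
\mathbb E\big[\tilde x_{j_1}(l)\cdots\tilde x_{j_h}(l)\big],
\]
with strategy indices suppressed. The function $\Phi$ is smooth and independent
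of $k$ and $N$, and $K$ does not depend on the initial state. We call the term
finished if $h=0$. By Eq.~(\ref{taylor}) and $\lambda^9\le k^{-4}$, the density
$\rho(n+1)$ is a finite sum of terms at time $n$, up to $O(k^{-4})$.

To move a term one round back, condition on $x(l-1)$ and use the
moment-cumulant formula. This gives a sum over partitions of the $h$ factors. A
singleton contributes $\hat x_j$. A larger block ties its sites together and
contributes a polynomial in $\rho(l)$ and $\hat x_j$. There is no constraint
between different blocks. Now replace each $\hat x$ by
$(1-\Pi)\mathcal T_{\rho(l-1)}$, where $\Pi a=\langle a\rangle$, and expand
into monomials, keeping $1-\Pi$ attached to each. The result is a finite sum of
terms at time $l-1$.

Every kernel so produced is a bounded combination of laws of branching walks,
restricted by the ties. The walks start from $\pi$ and move by $P$, $\bP$, or
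$\Pi$. Each position has law at most $C\pi$, so each replacement costs
$O(k^{-4})$. Call a backward step tied if its partition has a block that is not
a singleton. Two kinds of terms can be discarded.

First, a term with four tied steps is $O(k^{-4})$. Each position is reached by
its own last move $P$ or $\bP$. Of two such moves, the later one hits a
prescribed site with conditional probability at most $2/k$, unless it starts
from an atypical site. Different tied steps involve different moves, so each
costs a factor $O(1/k)$.

Second, a term that passes through nine consecutive untied steps is
$O(\lambda^9)$. In such a stretch, each factor present at its beginning is
replaced by a field of depth nine, defined as follows. Fields of depth zero are
components of $\tilde x$. A field of depth $h+1$ is $1-\Pi$ applied to a
nonempty product of fields $\bP\phi$, $\bP P\phi$, $\bP(\phi P\phi')$, with
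$\phi,\phi'$ of depth $h$. All these fields are bounded and centered. By
Eq.~(\ref{gap}) and induction, a field of depth $h$ has norm $O(\lambda^h)$.

After 36 backward steps every term is finished or discarded. Each finished term
other than $F(\rho(n))$ contains a tie or a factor $k^{-2}$. Hence
\begin{equation}
\rho(n+1)=F(\rho(n))+k^{-1}\sum_hc_h\Phi_h\big(\rho(n-36),\dots,\rho(n)\big)
+O(k^{-4}),\label{memory}
\end{equation}
with finitely many fixed smooth functions $\Phi_h$ and bounded coefficients
$c_h$ that do not depend on the initial state.

Next we remove the history. Call a function of $\rho(n)$ \emph{regular} if it is
a combination of finitely many fixed smooth functions with such coefficients.
We claim that, for $h=1,\dots,4$ and each fixed $l$,
\[
\rho(n-l)=F^{-l}(\rho(n))+k^{-1}(\text{regular})+O(k^{-h}),
\]
provided $n$ exceeds a constant depending on $l$ and $h$. For $h=1$ this follows
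from Eq.~(\ref{memory}). If it holds for $h$, Taylor's theorem shows that the
sum in Eq.~(\ref{memory}), at each earlier time, is regular up to $O(k^{-h})$.
Solving that equation backward with $F^{-1}$ and expanding again gives the claim
for $h+1$. Consequently $\Delta f-k^{-2}\Gamma=\mathcal R(\rho(n))+O(k^{-4})$,
where $\mathcal R$ lies in a \emph{finite-dimensional} space of smooth functions
that does not depend on $k$ or $N$.

By step (iii), $\mathcal R=O(\lambda^5)$ at every point $\rho(n_0)$ reached by
a run. A run started from independent states with law $F^{-n_0}(\rho)$ arrives
within $O(\lambda)$ of $\rho$. On a compact convex set with nonempty interior
we therefore have
\[
\|\mathcal R\|_{C^0}\le C\lambda^5+C\lambda\|\mathcal R\|_{C^1}.
\]
All norms on a finite-dimensional space are equivalent. For large $k$ the last
term can thus be absorbed, and Eq.~(\ref{smooth}) follows.

(v) \emph{Averaging.} For each $n\ge n_0$, apply the above to the run started
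from the actual configuration at time $n-n_0$. By self-averaging and a union
bound, Eqs.~(\ref{dtheta}) and (\ref{smooth}) hold for the actual weighted
densities for all $n_0\le n\le e^{\sqrt N}$, as long as $H$ stays below any
fixed bound. During the first $n_0$ rounds, step (iii) shows that $\theta$ and
$m$ move by $O(1/k)$. The weighted and ordinary densities differ by
$O(\lambda^3)=o(1/k)$, since the profile $\mathbb E\tilde x$ has norm
$O(\lambda^2)$ and $N\pi_i=1+O(\lambda)$ at typical sites. We need not
distinguish them.

Expanding Eq.~(\ref{Gamma}) to first order in $\delta$ gives
\begin{equation}
\Delta m\simeq\frac{(1-\sigma)\Lambda+\chi(\theta)}{k}
+\frac{(1-\sigma)m}{\sigma k^2}
\big[\Lambda(c_0-u)+2uz(2-u)-(\kappa-\nu)u\big].\label{dm}
\end{equation}
Here $c_0=(1-2\sigma)/(1-\sigma)$, and $\chi=k^2\mathcal R|_{f=\sigma}$ is
$O(k^{-0.45})$ in $C^2$. Equations (\ref{dtheta}) and (\ref{dm}) are an Euler
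scheme for Eq.~(\ref{osc}), with step $1/k$ and an error $O(k^{-0.45})$ in the
vector field. Gronwall's inequality gives (a) while $H$ is bounded.

The unknown function $\chi$ only deforms the potential. Define
\[
H_k=H-\int_0^\theta\frac{\chi\,d\theta}{(1-\sigma)u}=H+O(k^{-0.45}).
\]
In $\Delta H_k$ the terms of first order in the step cancel exactly. Taylor's
formula to second order gives $\Delta H_k\simeq k^{-2}\Psi$, where
\[
\sigma^2\Psi=m^2\Big[\Lambda\Big(c_0-\frac u2\Big)+2uz(2-u)-(\kappa-\nu)u+uz\Big]
+\sigma\Lambda m
+\sigma(1-\sigma)\Lambda\Big[\Big(2-\frac\kappa2\Big)u-\kappa\Big].
\]
We integrate $\Psi$ over one period of Eq.~(\ref{osc}), as in the usual method
of averaging \cite{SVM}. The terms $c_0m^2\Lambda$ and $\sigma m\Lambda$ are
total derivatives. Integration by parts with $(1-\sigma)\Lambda=\dot m$ turns
the last term into $-(2-\kappa/2)u^2zm^2$. What remains is
\[
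\frac{um^2}{2\sigma^2}\big[(8-\kappa)z^2+2\nu-\kappa\big]
=\frac{m\dot\theta}{2\sigma}\big[(8-\kappa)z^2+2\nu-\kappa\big].
\]
By Green's theorem its integral is $M(E)$.

So during $\lfloor kT(E)\rfloor$ rounds starting from $H_k=E$, the energy $H_k$
changes by $k^{-1}[M(E)+O(k^{-0.45})]$, and it varies by $O(1/k)$ in between.
The minimum of $H$ is nondegenerate. On bounded ranges of $E\ge0$, the period
$T$ is therefore bounded above and away from zero, and $M/T$ is Lipschitz.
Sampled once per period, $H_k$ follows an Euler scheme for Eq.~(\ref{amp}).
Gronwall's inequality gives (b), and with it the bound on $H$ assumed above.

For large $k$, the sampled energy cannot cross a fixed interval on which
$M\ne0$ in the direction opposite to the sign of $M$. It is thus trapped near an
asymptotically stable rest point until time $e^{\sqrt N}$. This completes the
proof of (II).

For (III) we determine the sign of $M$. It is the sign of
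$(8-\kappa)\overline{z^2}+2\nu-\kappa$, where the bar denotes the area average
over $H\le E$. As $E\to0$ this quantity tends to $2(\nu-\nu_c)$. As
$E\to\infty$ the area grows like $E^{3/2}$, while the part with $\theta$ below
any fixed value has area $O(E^{1/2}\ln E)$. Hence $\overline{z^2}\to0$, and the
limit is $2\nu-\kappa$.

Under condition (\ref{window}), $M$ is thus positive for small $E$ and negative
for large $E$. This traps $H$ between two positive constants. Since $M$ is
analytic for $E>0$, it has finitely many positive zeros. At one of them it
changes from positive to negative, and this zero is a stable $E_\infty$.

For the damped phase, put $y=e^{-\theta}=z/u$. The integral of
$\partial_\theta H$ over $H\le E$ vanishes, so $\overline y=\kappa/2$ for every
$E$. From $4uz\le1$ we get $z^2\le y/4$, and so $\overline{z^2}\le\kappa/8$. For
$\nu=0$ this gives $M<0$ for all $\kappa$ and all $E>0$. More precisely,
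$z^2=y^2/(1+y)^2$ has a concave majorant equal to $y/4$ for $y\le1$ and to $z^2$
itself for $y\ge1$. For $\kappa\ge2$, Jensen's inequality gives
$\overline{z^2}\le(\rho_L^*)^2$. Hence $M<0$ whenever $2\le\kappa\le8$ and
$\nu<\nu_c$. This proves (III).

The force $\Lambda=2z-\kappa u$ has a simple interpretation. By
Eq.~(\ref{two}), a \emph{cooperator} gains because its neighbors tend to share
its strategy, and loses because the agents it helps compete with it for
imitators. Without \emph{loners} the two effects cancel, which is Taylor's
result for viscous populations \cite{Taylor}. \emph{Loners} take no benefit from
cooperation, so the cancellation is incomplete and leaves the term $2z$. Empty
sites play a related role in ecology \cite{Lion}. Abundant \emph{loners}
therefore raise the share of \emph{cooperators}, which draws agents into the
game and removes the advantage again. Unlike the explanation proposed in
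Ref.~\cite{Wu}, this mechanism does not involve mutation. Statements (II) and
(III) hold whatever rule is applied in \emph{local commons}.

Linearizing Eqs.~(\ref{osc}) and (\ref{amp}) gives the period, in rounds, and
the growth rate of small oscillations:
\[
kT(0)=\pi k(2+\kappa)\sqrt{\frac{\sigma}{\kappa(1-\sigma)}},\qquad
\frac{d\ln E}{dS}=\frac{2(1-\sigma)}{\sigma(2+\kappa)}\,(\nu-\nu_c).
\]
For the choice $s=p=0$ of Ref.~\cite{Wu}, the density of \emph{loners} settles
near
\[
\rho_L^*=\frac{\sigma(t-1)k^2}{2+\sigma(t-1)k^2}.
\]
Temptation and shortcuts thus favor \emph{loners} through the single
combination $(t-1)k^2$. This choice of payoffs lies in the damped phase, but it
can be very close to the boundary. For $\sigma=0.3$ and $\kappa=4/3$, the
threshold is $p=(t-1)/31$. Setting $p=s$ for convenience therefore changes the
long-time behavior qualitatively.

Statements (II) and (III) have two limitations. They require an initial share
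$f$ within $O(1/k)$ of $\sigma$, and we have not estimated how large $k$ must
be. In the range $Q\le1$ simulated in Ref.~\cite{Wu}, only (I) is established
here. The oscillations seen there could come from corrections to $\nu_c$ at
finite $k$, or from finite-size noise exciting a weakly damped mode
\cite{McKane}. Our results do not decide between these possibilities.

To conclude, the three strategies of the voluntary PDG coexist on NW networks
for all $Q$ and $t$. At large fixed mean degree and low temptation, their
densities follow the oscillator (\ref{osc}), with an amplitude governed by
Eq.~(\ref{amp}). In the range (\ref{window}), local imitation on a quenched
sparse network sustains global oscillations that survive the limit of infinite
population. For $p=s$ the oscillations decay over a number of cycles of order
$k$, and the population approaches the densities (\ref{fixed}).

\end{document}
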